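\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cf}{{\rm cf}}
\newcommand{\then}{{\underline{Then}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\pol}[2]{\binom{#1}{\omega}\rightarrow\binom{#1}{\omega}^{1,1}_{#2}}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Polarized relations and a large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E05, 03E17, 03E35}
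\keywords{Partition calculus, cardinal characteristics, simple P-points}

\begin{document}

\begin{abstract}
We show that $\pol{\theta}{2}$ can hold for all cardinals $\theta$ of uncountable cofinality at once, with an arbitrarily large continuum. The splitting number can be any regular cardinal $\lambda\in[\aleph_2,\mathfrak{c}]$, and the model has both a simple $P_{\aleph_1}$-point and a simple $P_\lambda$-point. In particular, $\mathfrak{u}=\aleph_1<\mathfrak{s}=\mathfrak{c}=\lambda$ is consistent for every regular $\lambda>\aleph_1$. This answers questions of Garti and Shelah. \newline
Nous montrons que la relation $\pol{\theta}{2}$ peut valoir pour tous les cardinaux $\theta$ de cofinalit\'e non d\'enombrable \`a la fois, le continu \'etant arbitrairement grand. En outre, $\mathfrak{u}=\aleph_1<\mathfrak{s}=\mathfrak{c}=\lambda$ est coh\'erent pour tout cardinal r\'egulier $\lambda>\aleph_1$.
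\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be an infinite cardinal and let $2\leq n<\omega$. One writes $\pol{\theta}{n}$ if every coloring $c:\theta\times\omega\rightarrow n$ is constant on a product of a set in $[\theta]^\theta$ and a set in $[\omega]^\omega$. This strong polarized relation goes back to \cite{ER} and \cite{EHR}. It fails whenever $\cf(\theta)=\aleph_0$, and under the continuum hypothesis it fails at $\aleph_1$.

The main theorem of Garti and Shelah in \cite{GS14} says that the relation can hold throughout the interval $[\aleph_1,\mathfrak{c}]$. In their model $\mathfrak{c}=\aleph_2$, so the interval consists of two cardinals. They asked whether this restriction can be removed (\cite{GS16}, Problems 3.13 and 3.15):

\begin{problem}
\label{plarge}
Simultaneous relations and a large continuum. \newline
Can $\pol{\theta}{2}$ hold for every $\theta\leq\mathfrak{c}$ of uncountable cofinality while $\mathfrak{c}>\aleph_2$? Can $\mathfrak{c}$ be arbitrarily large in such a model?
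\end{problem}

A sharper version appears as Question 2.7(b) of \cite{GS14} and as Problem 3.14 of \cite{GS16}:

\begin{problem}
\label{psplit}
The splitting number. \newline
Can the same happen with $\mathfrak{s}=\mathfrak{c}>\aleph_2$?
\end{problem}

Here is what was known. The relation holds at $\theta$ if $\theta<\mathfrak{s}$ and $\cf(\theta)>\aleph_0$, and also if $\cf(\theta)>\mathfrak{r}$; see \cite{GS14}. It fails at $\mathfrak{c}$ if $\mathfrak{r}=\mathfrak{c}$ by \cite{GS18}, and at $\mathfrak{d}$ if $\mathfrak{b}=\mathfrak{d}$ by \cite{CGW}. Its connection with tail-splitting sequences is studied in \cite{BR}. Thus a positive answer to Problem \ref{psplit} requires $\mathfrak{r}<\mathfrak{s}$ together with $\mathfrak{c}>\aleph_2$, and the consistency of this combination is left open in \cite{GS14}.

The first model of $\mathfrak{r}<\mathfrak{s}$ is due to Blass and Shelah \cite{BS87}, and another was given by Guzm\'an and Kalajdzievski \cite{GK}. The result closest to ours is the theorem of Br\"auninger and Mildenberger \cite{BM} that a simple $P_{\aleph_1}$-point and a simple $P_{\aleph_2}$-point can coexist. It answered a question of Nyikos, after Dow had found a gap in the solution proposed in \cite{BS87}. These models are countable support iterations of proper forcing notions. They satisfy $\mathfrak{c}=\aleph_2$, as do all the earlier models of $\mathfrak{r}<\mathfrak{s}$ that we know of.

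We answer both problems positively, for all possible values of the continuum. Assume the continuum hypothesis, and let $\aleph_1<\lambda=\cf(\lambda)\leq\mu=\mu^{\aleph_0}$. Theorem \ref{mt} gives a cofinality preserving extension in which
$$
\mathfrak{r}=\mathfrak{u}=\aleph_1,\qquad \mathfrak{s}=\mathfrak{d}=\lambda,\qquad \mathfrak{c}=\mu,
$$
and $\pol{\theta}{n}$ holds if and only if $\cf(\theta)>\aleph_0$. The extension contains a simple $P_{\aleph_1}$-point and a simple $P_\lambda$-point. No large cardinals are used.

After a $\sigma$-closed preparation, the forcing is a ccc matrix with $\omega_1$ rows and $\lambda$ columns. The first column adds a simple $P_{\aleph_1}$-point, every later column preserves it, and each successor column adds a set which no earlier real splits. The difficulty lies in the limit columns. At countable cofinality the direct limit adds Cohen reals, which destroy the ultrafilter. We use instead a subalgebra of the product of the earlier algebras, which is automatically ccc. But once the limits are not direct, the union at cofinality $\omega_1$ may fail to be ccc. To prevent this we keep the limit direct in an initial segment of the rows, whose length depends on the column.

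Several ingredients come from earlier work. Matrices in which a real of one row stays unbounded over the previous row, and the compactness argument for extending ultrafilters along the rows, are from \cite{BS89}; see also \cite{BF}. Our successor forcing is a relative of Matet forcing with an ordered-union ultrafilter, whose effect on P-points was determined by Eisworth \cite{Ei}. Placing the generic information in the gaps of a set from the ultrafilter is the idea behind the preservation proofs of \cite{BS87}. The function that governs the direct limits is a weak form of the strongly non-reflecting functions of \cite{CDS}, and its use is reminiscent of Jensen's iteration of Souslin trees \cite{DJ}.

Our notation for cardinal invariants follows \cite{Bl}. An infinite set $a\subseteq\omega$ \emph{decides} $X\subseteq\omega$ if $a\subseteq^*X$ or $a\subseteq^*\omega\setminus X$. Given $h\in{}^\omega\omega$, we say that $a$ \emph{has $h$-gaps} if $a\cap[\ell,h(\ell)]=\emptyset$ for infinitely many $\ell$.

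We force with Boolean algebras, so smaller conditions are stronger. A name for a subset of $\omega$ is identified with the sequence of its Boolean values. We write $B\lessdot C$ if $B$ is a subalgebra of $C$ and every predense subset of $B$ is predense in $C$. If in addition $B$ is complete, then for $x\in C$ there is a least element $\pi_B(x)$ of $B$ above $x$, and an element of $B$ meets $x$ iff it meets $\pi_B(x)$. Each member of a $\lessdot$-increasing chain is $\lessdot$ the union. If the members are complete, the length has uncountable cofinality and the union is ccc, then the union is complete, and every name for a real is a name over some member of the chain.

We quote two classical theorems. By Sikorski's theorem, a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra (\cite{Ko}, Theorem 5.9). By the Ellis--Numakura lemma, a nonempty compact Hausdorff semigroup in which all the maps $p\mapsto p+q$ are continuous has an idempotent (\cite{HS}, Theorem 2.5).

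\section{Cardinal invariants}

This section reduces both problems to the existence of two ultrafilters.

\begin{definition}
\label{dsimple}
Simple P-points. \newline
Let $\nu$ be a regular uncountable cardinal.
\begin{enumerate}
\item[$(\aleph)$] A $\nu$-tower is a $\subseteq^*$-decreasing sequence $\langle t_\xi:\xi<\nu\rangle$ of infinite subsets of $\omega$.
\item[$(\beth)$] If every subset of $\omega$ is decided by some $t_\xi$, then the ultrafilter $\{X:\exists\xi\,(t_\xi\subseteq^*X)\}$ is called a simple $P_\nu$-point.
\end{enumerate}
\end{definition}

A simple $P_\nu$-point has no base of size less than $\nu$, since otherwise a single $t_\xi$ would decide every set. The next claim is a variant of Claims 2.2 and 2.4 of \cite{GS14}. It covers singular cardinals as well.

\begin{claim}
\label{cpositive}
Polarized relations from a simple P-point. \newline
Let $\theta$ be an infinite cardinal and $2\leq n<\omega$.
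\begin{enumerate}
\item[$(a)$] If there is a simple $P_\nu$-point and $\cf(\theta)\notin\{\aleph_0,\nu\}$, then $\pol{\theta}{n}$.
\item[$(b)$] If $\cf(\theta)=\aleph_0$, then $\pol{\theta}{n}$ fails.
\end{enumerate}
\end{claim}

\pf
For $(a)$, let $\langle t_\xi:\xi<\nu\rangle$ generate the ultrafilter and let $c:\theta\times\omega\rightarrow n$. Let $Y_\xi$ be the set of $\zeta<\theta$ such that $c(\zeta,\cdot)$ is constant on a cofinite part of $t_\xi$. These sets increase with $\xi$, and their union is $\theta$.

Some $Y_\xi$ has size $\theta$. If $\theta<\nu$, this follows from the regularity of $\nu$. Suppose that $\theta>\nu$ and every $Y_\xi$ is smaller than $\theta$. As $\cf(\theta)\neq\nu$, the nondecreasing sequence of the cardinals $|Y_\xi|$ is bounded by some $\chi<\theta$. Hence $\theta\leq\chi\cdot\nu<\theta$, which is absurd.

Fix such a $\xi$. Since $\cf(\theta)>\aleph_0$, there are $m<\omega$ and $i<n$ such that $c(\zeta,\cdot)$ is constantly $i$ on $t_\xi\setminus m$ for $\theta$ many $\zeta$. This is the required product.

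For $(b)$, let $\langle\theta_k:k<\omega\rangle$ be increasing and cofinal in $\theta$. Put $c(\zeta,k)=0$ if $\zeta<\theta_k$, and $c(\zeta,k)=1$ otherwise. Both colors occur on every product of an unbounded subset of $\theta$ and an infinite subset of $\omega$.
\qedref{cpositive}

The following computation is due to Nyikos (see \cite{BS87}). We include the short proof.

\begin{claim}
\label{cvalues}
The values of the invariants. \newline
Suppose that $U$ is a simple $P_{\aleph_1}$-point, $W$ is a simple $P_\lambda$-point and $\lambda>\aleph_1$. \newline
\then\ $\mathfrak{r}=\mathfrak{u}=\aleph_1$ and $\mathfrak{s}=\mathfrak{d}=\lambda$.
\end{claim}

\pf
Let $\langle a_\alpha:\alpha<\omega_1\rangle$ and $\langle b_\beta:\beta<\lambda\rangle$ generate $U$ and $W$. Clearly $\aleph_1\leq\mathfrak{r}\leq\mathfrak{u}\leq\aleph_1$. Fewer than $\lambda$ sets are decided by a single $b_\beta$, so $\lambda\leq\mathfrak{s}\leq\mathfrak{d}$.

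To see that $\mathfrak{d}\leq\lambda$, let $h\in{}^\omega\omega$. Partition $\omega$ into consecutive finite intervals $I_n$ so that $h(k)\leq\max I_{n+1}$ for $k\in I_n$, and let $\varphi$ take the value $n$ on $I_n$. The images of $U$ under $\varphi$ and $\varphi+1$ have bases of size $\aleph_1$. The images of $W$ under these maps are simple $P_\lambda$-points, so they differ from both images of $U$. It follows that for some $\alpha$ and $\beta$, only finitely many of the sets $I_n\cup I_{n+1}$ meet both $a_\alpha$ and $b_\beta$. Then the function $k\mapsto\max\{\min(a_\alpha\setminus k),\min(b_\beta\setminus k)\}$ eventually dominates $h$. There are only $\lambda$ such functions.
\qedref{cvalues}

\section{Columns}

From now on we fix an infinite cardinal $\mu=\mu^{\aleph_0}$.

\begin{definition}
\label{dcolumn}
Columns and their extensions.
\begin{enumerate}
\item[$(\aleph)$] A column is a $\lessdot$-increasing sequence $\mathbf{B}=\langle B_\alpha:\alpha<\omega_1\rangle$ of complete Boolean algebras whose union is ccc. Continuity is not required. The union is denoted by $B$, and similarly for other letters.
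\item[$(\beth)$] $\mathbf{B}\sqsubseteq\mathbf{C}$ means that $B\lessdot C$, and that for every $\alpha<\omega_1$ we have $B_\alpha\subseteq C_\alpha$ and $\pi_B[C_\alpha]\subseteq B_\alpha$.
\end{enumerate}
\end{definition}

The union of a column is complete. The relation $\sqsubseteq$ is transitive, and $\mathbf{B}\sqsubseteq\mathbf{C}$ implies $B_\alpha\lessdot C_\alpha$. When we construct an extension, we identify the old algebras with their images in the new ones.

The first column $\mathbf{A}$ is defined as follows. Let $A_0$ be the algebra adding $\mu$ Cohen reals, and continue by a finite support iteration of length $\omega_1$. At stage $\alpha$ we use Mathias forcing relative to a nonprincipal ultrafilter of $V^{A_\alpha}$ which contains $a_\gamma$ for every $\gamma<\alpha$, and we call the generic set $a_\alpha$. The algebra $A_\alpha$ is the completion of the iteration below $\alpha$. Thus $a_\alpha$ is an $A_{\alpha+1}$-name, and $\langle a_\alpha:\alpha<\omega_1\rangle$ is forced to be a tower.

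\begin{definition}
\label{dgood}
Good columns. \newline
A column $\mathbf{B}\sqsupseteq\mathbf{A}$ is good if $|B|\leq\mu$ and the following are forced by $B$.
\begin{enumerate}
\item[$(\aleph)$] For every $\alpha<\omega_1$ and every $h\in{}^\omega\omega\cap V^{B_\alpha}$, the set $a_\alpha$ has $h$-gaps.
\item[$(\beth)$] Every subset of $\omega$ is decided by some $a_\alpha$.
\end{enumerate}
\end{definition}

The column $\mathbf{A}$ is good. Indeed, $a_\alpha$ decides every set of $V^{A_\alpha}$. Also, a Mathias condition $(s,X)$ with $s\subseteq\ell$ has the extension $(s,X\setminus(h(\ell)+1))$, which forces a gap at $\ell$.

If $\mathbf{B}$ is good, then by the ccc and the tower property we have:
\begin{equation}
\label{eventually}
\parbox{0.8\textwidth}{given countably many $B$-names for subsets of $\omega$, it is forced that $a_\gamma$ decides all of them, for every large enough $\gamma<\omega_1$.}
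\end{equation}

We must extend chains of good columns at three kinds of stages. We begin with uncountable cofinality, since this case shows what is needed from the other limits.

\begin{claim}
\label{cunion}
Limits of uncountable cofinality. \newline
Suppose that $\langle\mathbf{B}^\beta:\beta<\varepsilon\rangle$ is a $\sqsubseteq$-increasing sequence of good columns, $\varepsilon\leq\mu$, and one of the following holds:
\begin{enumerate}
\item[$(a)$] $\cf(\varepsilon)>\omega_1$;
\item[$(b)$] there are an increasing continuous sequence $\langle\varepsilon_\delta:\delta<\omega_1\rangle$ with limit $\varepsilon$, and a stationary set $S\subseteq\omega_1$ of limit ordinals, such that $\bigcup_{\beta<\varepsilon_\delta}B^\beta_\delta$ is dense in $B^{\varepsilon_\delta}_\delta$ for every $\delta\in S$.
\end{enumerate}
\then\ the algebras $C_\alpha=\bigcup_{\beta<\varepsilon}B^\beta_\alpha$ form a good column which extends every $\mathbf{B}^\beta$.
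\end{claim}

\pf
We first prove that $C=\bigcup_{\beta<\varepsilon}B^\beta$ is ccc. In case $(a)$, any $\aleph_1$ elements lie in one $B^\beta$. So assume $(b)$, and let $x_\delta\in C$ be nonzero for $\delta\in S$.

Put $E_\delta=B^{\varepsilon_\delta}_\delta$. These algebras increase, their union is $C$, and $E_\delta\lessdot C$. For $\delta\in S$ choose a nonzero $y_\delta\in\bigcup_{\beta<\varepsilon_\delta}B^\beta_\delta$ below $\pi_{E_\delta}(x_\delta)$. By Fodor's lemma there are a stationary $S'\subseteq S$ and $\beta<\varepsilon$ such that $y_\delta\in B^\beta$ for all $\delta\in S'$. After intersecting $S'$ with a club, we have $x_\xi\in E_\eta$ whenever $\xi<\eta$ are in $S'$.

For $\delta\in S'$, the element $\pi_{B^\beta}(x_\delta\wedge y_\delta)$ is nonzero and below $y_\delta$. As $B^\beta$ is ccc, two of these elements are compatible, say those with indices $\xi<\eta$. Then $y_\eta$ meets $\pi_{B^\beta}(x_\xi)$, so $x_\xi\wedge y_\eta\neq0$. This element belongs to $E_\eta$ and lies below $\pi_{E_\eta}(x_\eta)$, hence it meets $x_\eta$. Therefore $x_\xi\wedge x_\eta\neq0$, and $C$ is ccc.

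It follows that each $C_\alpha$ is complete. A maximal antichain of $C_\alpha$ is countable, so it is a maximal antichain of some $B^\beta_\alpha$, and hence of $C$. Thus $\mathbf{C}$ is a column. Clearly $|C|\leq\mu$ and $\mathbf{B}^\beta\sqsubseteq\mathbf{C}$. Every $C_\alpha$-name for a real is a $B^\beta_\alpha$-name for some $\beta$, so $\mathbf{C}$ inherits both clauses of Definition \ref{dgood}.
\qedref{cunion}

\section{Successor stages}

Let $\FF=[\omega]^{<\omega}$, and let $T_m$ be the set of nonempty $u\in\FF$ with $\min u\geq m$. For $N\subseteq\FF$ and $s\in\FF$ put
$$
N/s=\{u\in T_0: s\subseteq\min u\text{ and }s\cup u\in N\}.
$$
Consider the compact space of ultrafilters on $\FF$ that contain every $T_m$. It is a semigroup under the usual operation
$$
N\in p+q\iff\{s:N/s\in q\}\in p,
$$
and the maps $p\mapsto p+q$ are continuous. By an \emph{idempotent} we mean an idempotent of this semigroup.

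\begin{definition}
\label{dfocus}
The forcing of an idempotent. \newline
Let $p$ be an idempotent.
\begin{enumerate}
\item[$(\aleph)$] For $N\subseteq\FF$ let $N^p=\{s\in\FF:N/s\in p\}$.
\item[$(\beth)$] $Q(p)=\{N\subseteq\FF:N^p=N\}$.
\item[$(\gimel)$] $p$ is focused if for every $X\subseteq\omega$ it contains $[X]^{<\omega}$ or $[\omega\setminus X]^{<\omega}$.
\end{enumerate}
\end{definition}

The map $N\mapsto N^p$ is a Boolean endomorphism of $\mathcal{P}(\FF)$, and $p+p=p$ gives $(N^p)^p=N^p$. Hence $Q(p)$ is a subalgebra of $\mathcal{P}(\FF)$. It is a complete Boolean algebra, with joins
\begin{equation}
\label{joins}
\bigvee_iN_i=\Big(\bigcup_iN_i\Big)^p.
\end{equation}
If $p'\supseteq p$ is an idempotent in a larger model, then $N^{p'}=N^p$ for every $N$ of the smaller model. So $Q(p)\subseteq Q(p')$, joins from the smaller model are preserved, and $Q(p)$-names are $Q(p')$-names.

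We need two more observations. First, if $N\in p$ then the set $S=N\cap N^p$ belongs to $p$, and $S/s\in p$ for every $s\in S$. Second, suppose that $p$ is focused, $N\in p$ and $\ell<\omega$. Every partition of $\omega$ into finitely many pieces has a piece $X$ with $[X]^{<\omega}\in p$. So by K\"onig's lemma there is $H<\omega$ such that:
\begin{equation}
\label{compact}
\parbox{0.8\textwidth}{for every partition of $H$ into at most $\ell$ pieces, some nonempty member of $N$ is included in one piece.}
\end{equation}
This property of $N,\ell,H$ remains true in every larger model.

\begin{claim}
\label{cidem}
Existence of focused idempotents. \newline
Suppose that $\mathcal{G}$ is a filter on $\FF$ which contains every $T_m$, and:
\begin{enumerate}
\item[$(a)$] $\mathcal{G}$ has a base of sets $S$ such that $S/s\in\mathcal{G}$ for all $s\in S$;
\item[$(b)$] for every $S\in\mathcal{G}$ and every partition of $\omega$ into finitely many pieces, some nonempty member of $S$ is included in one piece.
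\end{enumerate}
\then\ $\mathcal{G}$ extends to a focused idempotent.
\end{claim}

\pf
For a finite partition $P$ of $\omega$, let $M_P$ be the set of nonempty $u\in\FF$ that are included in a piece of $P$. Finitely many partitions have a common refinement, so by $(b)$ there is an ultrafilter $q\supseteq\mathcal{G}$ containing every $M_P$. Then $W=\{X:[X]^{<\omega}\in q\}$ is an ultrafilter on $\omega$.

Let $K$ be the set of ultrafilters which extend $\mathcal{G}$ and contain $[X]^{<\omega}$ for every $X\in W$. It is closed and nonempty. Let $p,p'\in K$. If $S$ is a set as in $(a)$, or $S=[X]^{<\omega}$ with $X\in W$, then $S\in p$ and $S/s\in p'$ for all $s\in S$. Hence $S\in p+p'$. So $K$ is a subsemigroup, and any idempotent in $K$ is as required.
\qedref{cidem}

For a $Q(p)$-name $\dot X$ of a subset of $\omega$ and for $s\in\FF$, put
$$
X^s=\{k:s\in\bv{k\in\dot X}\}.
$$

\begin{claim}
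\label{crow}
Passing to the next row. \newline
Let $M\subseteq M'$ be transitive models of ZFC and let $p$ be a focused idempotent of $M$. Suppose that the infinite set $a\in M'$ has $h$-gaps for every $h\in{}^\omega\omega\cap M$. \newline
\then\ in $M'$ there is a focused idempotent $p'\supseteq p$ with the following properties.
\begin{enumerate}
\item[$(a)$] If $\dot h\in M$ is a $Q(p)$-name for a member of ${}^\omega\omega$, then $Q(p')$ forces that $a$ has $\dot h$-gaps.
\item[$(b)$] Let $\dot X\in M$ be a $Q(p)$-name for a subset of $\omega$. If some $a'\in M$ with $a\subseteq^*a'$ decides every $X^s$, then $Q(p')$ forces that $a$ decides $\dot X$.
\end{enumerate}
\end{claim}

\pf
Let $\bar N=\langle N_\ell:\ell<\omega\rangle\in M$ be a sequence of members of $p$. Let $h\in M$ be nondecreasing with $h(k)\geq k$ for all $k$, and let $m<\omega$. Define $S(\bar N,h,m)$ to be the set of all unions $u_1\cup\dots\cup u_n$, with $n\geq1$, for which there are $\ell_1,\dots,\ell_n$ such that
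\begin{gather*}
m\leq\ell_1,\qquad \max u_i<\ell_{i+1}\quad(1\leq i<n),\\
u_i\in N_{\ell_i}\cap T_{\ell_i},\qquad a\cap[\ell_i,h(\max u_i)]=\emptyset\quad(1\leq i\leq n).
\end{gather*}
These sets form a downward directed family. We have $S(\bar N,h,m)\subseteq T_m$, and if $s\in S(\bar N,h,m)$ then
$$
S(\bar N,h,m)/s\supseteq S(\bar N,h,\max s+1).
$$

Let us check clause $(b)$ of Claim \ref{cidem}. In $M$, choose for each $\ell$ a number $H(\ell)$ satisfying \eqref{compact} for $N_\ell\cap T_\ell$ and $\ell$. Given a partition of $\omega$ into $r$ pieces, take $\ell\geq m,r$ with $a\cap[\ell,h(H(\ell))]=\emptyset$. Some $u\in N_\ell\cap T_\ell$ is included in $H(\ell)$ and in one piece, and this $u$ belongs to $S(\bar N,h,m)$. Hence there is a focused idempotent $p'\in M'$ containing all the sets $S(\bar N,h,m)$.

We show that $p\subseteq p'$. Given $N\in p$, let $S=N\cap N^p$, and let $N_\ell$ be the intersection of $S$ with the finitely many sets $S/s$ for which $s\in S$ and $s\subseteq\ell$. Induction on the number of blocks gives $S(\bar N,{\rm id},0)\subseteq S$. So $N\in p'$.

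For $(a)$, let $D_\ell=\bigcup_{v<\omega}\bv{\dot h(\ell)=v}$, a disjoint union. By \eqref{joins} we have $D_\ell^p=\FF$, so $N_\ell=\bigcap_{s\subseteq\ell}D_\ell/s$ belongs to $p$. Let $h(k)$ be the maximum of $k$ and of all $v$ such that $t\in\bv{\dot h(\ell)=v}$ for some $\ell\leq k$ and $t\subseteq k+1$.

Suppose that $s\in O\in Q(p')$, and let $m$ be any number with $s\subseteq m$. Choose $u\in(O/s)\cap S(\bar N,h,m)$. Let $u_n$ be its last block and let $\ell=\ell_n$, so $\ell\geq m$. Since $u_n\in N_\ell$ and the rest of $s\cup u$ is included in $\ell$, we have $s\cup u\in D_\ell$. So $s\cup u\in O\cap\bv{\dot h(\ell)=v}$ for some $v\leq h(\max u_n)$. This nonzero condition forces $a\cap[\ell,\dot h(\ell)]=\emptyset$, and $(a)$ follows.

For $(b)$, let $g=\{s:a'\subseteq^*X^s\}$, which is a set in $M$. Replacing $\dot X$ by its complement replaces $g$ by $\FF\setminus g$. So it suffices to show that every nonzero $O\in Q(p')$ with $O\subseteq g^p$ has an extension forcing $a\subseteq^*\dot X$.

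For any $s_0\in O$, both $O/s_0$ and $g/s_0$ belong to $p'$. Hence there is $s\in O\cap g$. Put $g'=g\cap g^p$. Then $s\in g'$, and $g'/t\in p$ for all $t\in g'$. Choose $m$ with $s\subseteq m$ and $a\setminus m\subseteq a'\cap X^s$, and let
$$
Z=\{t\in\FF:a\setminus m\subseteq X^t\}.
$$
Let $N_\ell$ be the set of $u\in T_\ell$ such that, for every $t\in g'$ with $t\subseteq\ell$,
$$
t\cup u\in g'\quad\text{and}\quad X^{t\cup u}\cap\ell=X^t\cap\ell.
$$
As each $\bv{k\in\dot X}$ belongs to $Q(p)$, we have $N_\ell\in p$. Choose a nondecreasing $h\in M$ with $h(k)\geq k$ such that $a'\setminus h(k)\subseteq X^t$ whenever $t\in g$ and $t\subseteq k+1$.

Suppose that $t\in g'\cap Z$, $t\subseteq\ell$, $u\in N_\ell$ and $a\cap[\ell,h(\max u)]=\emptyset$. Then $t\cup u\in g'\cap Z$. Indeed, let $k\in a\setminus m$. If $k<\ell$, then $k\in X^t\cap\ell\subseteq X^{t\cup u}$. Otherwise $k\in a'\setminus h(\max u)\subseteq X^{t\cup u}$.

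Starting from $s\in g'\cap Z$ and adding one block at a time, we obtain $S(\bar N,h,m)\subseteq Z/s$. Hence $s\in O\cap Z^{p'}$. For each $k\in a\setminus m$ we have $Z\subseteq\bv{k\in\dot X}$, and therefore $Z^{p'}\subseteq\bv{k\in\dot X}$. So the nonzero condition $O\cap Z^{p'}$ forces $a\setminus m\subseteq\dot X$.
\qedref{crow}

\begin{claim}
\label{csucc}
Adding an unsplit set. \newline
Suppose that $\mathbf{B}$ is good, and that $\dot{\mathcal{F}}$ is a $B_0$-name for a family of subsets of $\omega$, any finitely many of which have infinite intersection. \newline
\then\ there are a good column $\mathbf{C}\sqsupseteq\mathbf{B}$ and a $C_0$-name $b$ for an infinite subset of $\omega$, such that $C$ forces that $b$ is almost included in every member of $\dot{\mathcal{F}}$ and decides every subset of $\omega$ in $V^B$.
\end{claim}

\pf
By recursion on $\alpha<\omega_1$ we choose $B_\alpha$-names $p_\alpha$ for an increasing sequence of focused idempotents.

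To obtain $p_0$, apply Claim \ref{cidem} to the filter generated by the sets $T_m$ and the sets $[X]^{<\omega}$ for $X\in\dot{\mathcal{F}}$. Clause $(b)$ of that claim is witnessed by singletons. To obtain $p_{\alpha+1}$, apply Claim \ref{crow} with $M=V^{B_\alpha}$, $M'=V^{B_{\alpha+1}}$ and $a=a_\alpha$. At a limit $\alpha$, the union $\bigcup_{\gamma<\alpha}p_\gamma$ belongs to $V^{B_\alpha}$, because the sequence of names lies in $V$. The filter it generates satisfies the hypotheses of Claim \ref{cidem}, by the two observations preceding that claim. Extend it to $p_\alpha$.

Let $C_\alpha$ be the complete Boolean algebra $B_\alpha*Q(p_\alpha)$. We identify a name $\dot N$ for a member of $Q(p_\alpha)$ with the function $s\mapsto\bv{s\in\dot N}$. Then $C_\alpha$ is a subalgebra of ${}^{\FF}B_\alpha$, and $B_\alpha$ consists of the constant functions. By \eqref{joins} and the remark after it, the algebras $C_\alpha$ are $\lessdot$-increasing. Their union $C$ is a subalgebra of ${}^{\FF}B$. A countable product of ccc algebras, with coordinatewise operations, is ccc: among uncountably many nonzero elements, uncountably many are nonzero in one and the same coordinate. So $C$ is ccc, and $|C|\leq\mu^{\aleph_0}=\mu$.

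An element of $B$ meets $x\in C_\alpha$ iff it meets $\bigvee_sx(s)$, which belongs to $B_\alpha$. Hence $\mathbf{B}\sqsubseteq\mathbf{C}$.

Clause $(\aleph)$ of Definition \ref{dgood} follows from Claim \ref{crow}$(a)$. For clause $(\beth)$, let $\dot X$ be a $C$-name for a subset of $\omega$. It is a $C_\gamma$-name for all large $\gamma$. The $B$-names $X^s$ are given by $\bv{k\in X^s}=\bv{k\in\dot X}(s)$, so they do not depend on $\gamma$. By \eqref{eventually} we can choose $\gamma$ so that, in addition, $a_\gamma$ is forced to decide all of them. Now Claim \ref{crow}$(b)$, applied at $\alpha=\gamma+1$ with $a'=a_\gamma$, shows that $a_{\gamma+1}$ is forced to decide $\dot X$.

Finally, define $b$ by $\bv{k\in b}=\{s\in\FF:k\in s\}$. These sets belong to $Q(p_0)$, and $b$ is forced to be infinite by \eqref{joins}. Suppose that $X\in V^{B_\alpha}$ and $[X]^{<\omega}\in p_\alpha$. For each $m$, the set $\{s:s\setminus m\subseteq X\}$ belongs to $Q(p_\alpha)$ and forces $b\setminus m\subseteq X$. These sets cover $\FF$, so $b\subseteq^*X$ is forced. This applies to every $X\in\dot{\mathcal{F}}$. Every subset of $\omega$ in $V^B$ lies in some $V^{B_\alpha}$, and $p_\alpha$ is focused, so it also applies to that set or to its complement.
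\qedref{csucc}

\section{Limits of countable cofinality}

Throughout this section, $\langle\mathbf{B}^n:n<\omega\rangle$ is a $\sqsubseteq$-increasing sequence of good columns. Write $\pi_n$ for $\pi_{B^n}$. Recall that $\pi_n$ maps $B^m_\alpha$ into $B^n_\alpha$ for $m\geq n$. Let
$$
\Pi=\prod_{n<\omega}B^n,\qquad\Pi_\alpha=\prod_{n<\omega}B^n_\alpha,
$$
with coordinatewise operations. As noted above, $\Pi$ is ccc, and $|\Pi|\leq\mu$. The coordinates of $x\in\Pi$ are denoted by $x_n$. For $c\in B^n$, let $c^{[n]}\in\Pi$ be the sequence which is $0$ below $n$ and $c$ from $n$ on.

\begin{definition}
\label{dlimit}
Persistent sequences and limit algebras.
\begin{enumerate}
\item[$(\aleph)$] $x\in\Pi$ is persistent if $x_n\leq\bigvee_{m>n}\pi_n(x_m)$ for every $n$.
\item[$(\beth)$] An $\alpha$-limit is a subalgebra $C$ of $\Pi_\alpha$ such that:
\begin{enumerate}
\item[(i)] $C$ is a complete Boolean algebra (its infinite joins need not be those of $\Pi_\alpha$);
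\item[(ii)] every member of $C$ is persistent;
\item[(iii)] for every $n$ and $c\in B^n_\alpha$ there is $\hat c\in C$ with $\hat c_m=c$ for all $m\geq n$.
\end{enumerate}
\end{enumerate}
\end{definition}

An element $x\in\Pi_\alpha$ is persistent iff every nonzero $c\leq x_n$ in $B^n_\alpha$ meets $x_m$ for some $m>n$. If $x$ is persistent, so is $x\wedge c^{[n]}$ for every $c\in B^n$. A nonzero persistent sequence has infinitely many nonzero coordinates. Hence the element $\hat c$ in (iii) is unique, and $c\mapsto\hat c$ embeds $\bigcup_nB^n_\alpha$ into $C$. Moreover, for $y\in C$ and $c\in B^n_\alpha$,
\begin{equation}
\label{projection}
\hat c\wedge y\neq0\iff c\wedge\bigvee_{m\geq n}\pi_n(y_m)\neq0.
\end{equation}
So this embedding makes $B^n_\alpha\lessdot C$, and we use it to regard $B^n_\alpha$-names as $C$-names.

\begin{claim}
\label{ccomplete}
Completing a family of persistent sequences. \newline
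Suppose that $\tau\subseteq\Pi_\alpha$ is closed under finite meets, consists of persistent sequences, and contains $c^{[n]}$ for all $n$ and $c\in B^n_\alpha$. \newline
\then\ there are an $\alpha$-limit $C$ and a map $e:\tau\rightarrow C$ such that:
\begin{enumerate}
\item[$(a)$] $e$ preserves finite meets, $e(0)=0$, and $x\leq e(x)$ for all $x\in\tau$;
\item[$(b)$] $\{e(x):0\neq x\in\tau\}$ is dense in $C$;
\item[$(c)$] $e(c^{[n]})=\hat c$, and $e(x)=x$ whenever $x$ and $\neg x$ both belong to $\tau$.
\end{enumerate}
\end{claim}

\pf
Let $C'$ be the Boolean completion of the partial order $\tau\setminus\{0\}$. Let $x\mapsto[x]$ be the canonical map, and put $[0]=0$. This map preserves finite meets.

Fix $n$, and let $\dot G$ name the generic filter of $B^n_\alpha$. It is forced that the set $\{[x]:x\in\tau,\ x_n\in\dot G\}$ is closed under finite meets and omits $0$. Choose a name $\dot{\mathcal{U}}_n$ for an ultrafilter on the ground model algebra $C'$ which includes this set. Define $j:C'\rightarrow\Pi_\alpha$ by $j(y)_n=\bv{y\in\dot{\mathcal{U}}_n}$. Then $j$ is a homomorphism, and $x\leq j([x])$ for $x\in\tau$. So $j$ is nonzero on a dense set, and hence it is injective. Let $C=j[C']$ and $e(x)=j([x])$. Clauses $(a)$ and $(b)$ and the completeness of $C$ are immediate.

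For $c\in B^n_\alpha$, the elements $e(c^{[n]})$ and $e((\neg c)^{[n]})$ are disjoint, and they lie above $c^{[n]}$ and $(\neg c)^{[n]}$ respectively. Hence $e(c^{[n]})_m=c$ for $m\geq n$, which gives (iii). The same argument gives $e(x)=x$ when $x,\neg x\in\tau$.

To check (ii), let $y\in C$, and let $c\leq y_n$ be a nonzero element of $B^n_\alpha$. Then $y\wedge e(c^{[n]})\neq0$, so there is a nonzero $x\in\tau$ with $x\leq e(x)\leq y\wedge e(c^{[n]})$. Take $m>n$ with $x_m\neq0$. As $x_m\leq y_m\wedge c$, we are done.
\qedref{ccomplete}

Let $C$ be an $\alpha$-limit and let $\dot X$ be a $C$-name for a subset of $\omega$. Each $\bv{k\in\dot X}$ is a sequence in $\Pi_\alpha$. So we can define $B^n_\alpha$-names $\dot X_n$ by
$$
\bv{k\in\dot X_n}=\bv{k\in\dot X}_n.
$$
The next claim is the analogue of Claim \ref{crow}, with the names $\dot X_n$ in the role of the sets $X^s$.

\begin{claim}
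\label{climrow}
Passing to the next row of the limit. \newline
Suppose that $C$ is an $\alpha$-limit. \newline
\then\ there is an $(\alpha+1)$-limit $C^+$ with $C\lessdot C^+$ which satisfies $(a)$, and also whichever one of $(b)$ and $(c)$ we choose.
\begin{enumerate}
\item[$(a)$] If $\dot h$ is a $C$-name for a member of ${}^\omega\omega$, then $C^+$ forces that $a_\alpha$ has $\dot h$-gaps.
\item[$(b)$] If $\dot X$ is a $C$-name for a subset of $\omega$, $\gamma<\alpha$, and $a_\gamma$ is forced to decide every $\dot X_n$, then $C^+$ forces that $a_\alpha$ decides $\dot X$.
\item[$(c)$] The nonzero elements $y\wedge\hat c$, with $y\in C$ and $c\in\bigcup_nB^n_{\alpha+1}$, are dense in $C^+$.
\end{enumerate}
\end{claim}

\pf
The algebra $C$ embeds into the quotient of $\Pi_\alpha$ by the ideal of sequences with finitely many nonzero coordinates. By Sikorski's theorem there is a homomorphism $R:\Pi_\alpha\rightarrow C$ which is the identity on $C$ and vanishes on this ideal. If $d\in C$ and $d\leq R(g)$, then $R(d\wedge g)=d$. Hence:
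\begin{equation}
\label{retract}
\parbox{0.8\textwidth}{if $g\in\Pi_\alpha$, $d\in C$ and $0\neq d\leq R(g)$, then $d\wedge g$ has infinitely many nonzero coordinates.}
\end{equation}

Let $\dot X$ be a $C$-name for a subset of $\omega$, let $\gamma<\alpha$ and let $m<\omega$. Define $g(\dot X,\gamma)\in\Pi_\alpha$ and $z(\dot X,m)\in\Pi_{\alpha+1}$ by
$$
g(\dot X,\gamma)_n=\bv{a_\gamma\subseteq^*\dot X_n},\qquad z(\dot X,m)_n=\bv{a_\alpha\setminus m\subseteq\dot X_n}.
$$
Let $\tau$ be the set of all elements
\begin{equation}
\label{normal}
x=y\wedge c_0^{[n_0]}\wedge\bigwedge_{i<r}z(\dot X^i,m_i),
\end{equation}
where $y\in C$, $c_0\in B^{n_0}_{\alpha+1}$, $r<\omega$, and for each $i<r$ there is $\gamma_i<\alpha$ with $y\leq R(g(\dot X^i,\gamma_i))$. If we aim at $(c)$, we allow only $r=0$. In either case $\tau$ is closed under finite meets, includes $C$, and contains $c^{[n]}$ for all $c\in B^n_{\alpha+1}$. Everything will follow from one statement.

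\medskip
\noindent$(*)$ \emph{Let $x$ be as in \eqref{normal}, and let $c\leq x_n$ be a nonzero element of $B^n_{\alpha+1}$. Let $g\in\Pi_\alpha$ satisfy $y\leq R(g)$. For each $\ell<\omega$, let $D_\ell\subseteq C\setminus\{0\}$ be dense and let $v_\ell:D_\ell\rightarrow\omega$. Then for arbitrarily large $\ell$ there are $d\in D_\ell$, $n'>n$ and a nonzero $c'\in B^{n'}_{\alpha+1}$ such that}
$$
c'\leq c\wedge(x\wedge d\wedge g)_{n'}\qquad\text{\emph{and}}\qquad c'\Vdash a_\alpha\cap[\ell,v_\ell(d)]=\emptyset.
$$

To prove $(*)$, let $G\subseteq B^n_{\alpha+1}$ be generic with $c\in G$, and put $G_0=G\cap B^n_\alpha$. We work first in $V[G_0]$. For $i<r$ and $k<\omega$, exactly one of the elements $\bv{k\in\dot X^i}$ and $\bv{k\notin\dot X^i}$ of $C$ has its $n$-th coordinate in $G_0$. Let $y^\ell\in C$ be the meet of $y$ with these elements, over all $i<r$ and $k<\ell$. Thus $y^\ell_n\in G_0$.

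For every $\ell$ there are $d\in D_\ell$, $n'>n$, $M<\omega$ and $t\in B^{n'}_\alpha$ such that
\begin{equation}
\label{witness}
\begin{gathered}
\pi_n(t)\in G_0,\qquad t\leq(y^\ell\wedge d\wedge g)_{n'},\\
t\Vdash a_{\gamma_i}\setminus M\subseteq\dot X^i_{n'}\quad\text{for all }i<r.
\end{gathered}
\end{equation}
This is a density argument in $V$, for the fixed element $y^\ell$. Let $c_1\leq y^\ell_n$ be a nonzero element of $B^n_\alpha$. Then $y^\ell\wedge\hat c_1\neq0$, so we can choose $d\in D_\ell$ below it. Put $g'=g\wedge\bigwedge_{i<r}g(\dot X^i,\gamma_i)$. As $d\leq y\leq R(g')$, by \eqref{retract} there is $n'>n$ with $(d\wedge g')_{n'}\neq0$. This coordinate forces $a_{\gamma_i}\subseteq^*\dot X^i_{n'}$ for all $i<r$. So some nonzero $t\in B^{n'}_\alpha$ below it forces these inclusions above a fixed number $M$. Now $t\leq d_{n'}\leq c_1$, so $\pi_n(t)$ is a nonzero element of $B^n_\alpha$ below $c_1$. Thus the elements $\pi_n(t)$ arising in this way are dense below $y^\ell_n$, and one of them belongs to $G_0$.

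Still in $V[G_0]$, choose witnesses to \eqref{witness} for each $\ell$, and let $H(\ell)$ be the larger of the corresponding numbers $M$ and $v_\ell(d)$. Since $\mathbf{B}^n$ is good, $a_\alpha$ has $H$-gaps in $V[G]$. So there are arbitrarily large $\ell$ for which
\begin{equation}
\label{gap}
a_\alpha\cap[\ell,H(\ell)]=\emptyset\qquad\text{and}\qquad a_\alpha\setminus\ell\subseteq a_{\gamma_i}\quad\text{for all }i<r.
\end{equation}
Fix such an $\ell$, together with $y^\ell$, the number $H(\ell)$ and the witnesses $d,n',M,t$. All of these are objects of $V$. Choose $c_2\in G$ below $c\wedge y^\ell_n\wedge\pi_n(t)$ which forces \eqref{gap} for these values. Put $c'=c_2\wedge t$. It is nonzero, because $0\neq c_2\leq\pi_n(t)$.

It remains to see that $c'\leq x_{n'}$. We have $c'\leq y_{n'}$. Since $x_n\neq0$, we have $n\geq n_0$ and $c'\leq c\leq c_0$. Fix $i<r$. As $c'$ lies below both $y^\ell_n$ and $y^\ell_{n'}$, it forces $\dot X^i_n\cap\ell=\dot X^i_{n'}\cap\ell$. As $c\leq z(\dot X^i,m_i)_n$, it follows that $c'$ forces every member of $a_\alpha\setminus m_i$ below $\ell$ into $\dot X^i_{n'}$. By \eqref{gap}, the other members of $a_\alpha\setminus m_i$ belong to $a_{\gamma_i}\setminus M$, so $c'$ forces them into $\dot X^i_{n'}$ by \eqref{witness}. Hence $c'\leq z(\dot X^i,m_i)_{n'}$, and $(*)$ is proved.

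\medskip
Taking $g=1$ and $D_\ell=C\setminus\{0\}$ in $(*)$, we see that every member of $\tau$ is persistent. Let $C^+$ and $e$ be given by Claim \ref{ccomplete}. Then $e$ is the identity on $C$, so $C\subseteq C^+$. If $D\subseteq C$ is dense, then $(*)$ with $D_\ell=D$ shows that every nonzero $x\in\tau$ meets a member of $D$. Hence so does $e(x)$, and $C\lessdot C^+$.

For $(a)$, let $D_\ell$ be the set of nonzero elements of $C$ which decide $\dot h(\ell)$, and let $v_\ell(d)$ be the value decided by $d$. Given a nonzero $x\in\tau$, apply $(*)$ with $g=1$. The element $x\wedge d\wedge(c')^{[n']}$ of $\tau$ is nonzero. Its image under $e$ lies below $e(x)$ and forces $a_\alpha\cap[\ell,\dot h(\ell)]=\emptyset$. Since $\ell$ can be arbitrarily large, $(a)$ holds.

If only $r=0$ was allowed, then $(c)$ holds by Claim \ref{ccomplete}. Otherwise, let $\dot X$ and $\gamma$ be as in $(b)$, and let $x\in\tau$ be nonzero. The elements $g(\dot X,\gamma)$ and $g(\omega\setminus\dot X,\gamma)$ are complementary, and hence so are their images under $R$. By symmetry we may assume that $x$ meets $R(g)$, where $g=g(\dot X,\gamma)$. Replacing $y$ by $y\wedge R(g)$ in \eqref{normal}, we may assume that $y\leq R(g)$. By $(*)$ there is $n'$ with $(x\wedge g)_{n'}\neq0$. Since $a_\alpha\subseteq^*a_\gamma$ is forced, $g_{n'}\leq\bigvee_mz(\dot X,m)_{n'}$. So for some $m$ the element $x'=x\wedge z(\dot X,m)$ is nonzero, and it belongs to $\tau$.

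For $k\geq m$, the definition of $z(\dot X,m)$ gives, coordinate by coordinate,
$$
x'\wedge\bv{k\in a_\alpha}^{[0]}\wedge\bv{k\notin\dot X}=0.
$$
All three factors belong to $\tau$. Applying $e$, we conclude that the nonzero condition $e(x')\leq e(x)$ forces $a_\alpha\setminus m\subseteq\dot X$. This proves $(b)$.
\qedref{climrow}

\begin{claim}
\label{climit}
The limit column. \newline
Let $\alpha^*<\omega_1$. \newline
\then\ there is a good column $\mathbf{C}$ extending every $\mathbf{B}^n$, such that $\bigcup_nB^n_\alpha$ is dense in $C_\alpha$ for every $\alpha\leq\alpha^*$.
\end{claim}

\pf
We construct a $\lessdot$-increasing sequence of $\alpha$-limits $C_\alpha$. Given $C_\alpha$, obtain $C_{\alpha+1}$ from Claim \ref{climrow}, choosing clause $(c)$ if $\alpha<\alpha^*$ and clause $(b)$ otherwise.

If $\alpha$ is zero or a limit ordinal, let $\tau$ consist of all $y\wedge c^{[n]}$ with $y\in\{1\}\cup\bigcup_{\gamma<\alpha}C_\gamma$ and $c\in B^n_\alpha$. Claim \ref{ccomplete} applies, and gives an $\alpha$-limit $C_\alpha$ which includes every earlier $C_\gamma$. Let us check that $C_\gamma\lessdot C_\alpha$. Let $D\subseteq C_\gamma$ be predense and let $x=y\wedge c^{[n]}\in\tau$ be nonzero. Increasing $\gamma$, we may assume that $y\in C_\gamma$. Fix $m\geq n$ with $x_m\neq0$. If $c_1\leq y_m$ is a nonzero element of $B^m_\gamma$, then $y\wedge\hat c_1$ meets some $d\in D$, so $c_1$ meets $(y\wedge d)_k$ for some $k>m$. Therefore
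$$
y_m\leq\bigvee\{\pi_m((y\wedge d)_k):d\in D,\ k>m\}.
$$
This inequality holds in $B^m_\gamma$, and hence in $B^m$. So $x_m=y_m\wedge c$ meets some $(y\wedge d)_k$, and then $(x\wedge d)_k\neq0$. Thus $e(x)$ meets a member of $D$, as required.

The union $C$ is a subalgebra of $\Pi$. So $\mathbf{C}$ is a column and $|C|\leq\mu$. By uniqueness, $\hat c$ does not depend on the row in which it is computed. Hence \eqref{projection} holds for all $y\in C$ and $c\in B^n$. For $y\in C_\alpha$, the join in \eqref{projection} belongs to $B^n_\alpha$. So $\mathbf{B}^n\sqsubseteq\mathbf{C}$.

Clause $(\aleph)$ of Definition \ref{dgood} is Claim \ref{climrow}$(a)$. For clause $(\beth)$, let $\dot X$ be a $C$-name for a subset of $\omega$. It is a $C_\gamma$-name for all large $\gamma$, and the names $\dot X_n$ do not depend on $\gamma$. By \eqref{eventually}, applied to each $\mathbf{B}^n$, there is such a $\gamma\geq\alpha^*$ for which $a_\gamma$ is forced to decide every $\dot X_n$. By Claim \ref{climrow}$(b)$ at $\alpha=\gamma+1$, the set $a_{\gamma+1}$ is forced to decide $\dot X$.

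We prove the density statement by induction on $\alpha\leq\alpha^*$. For such $\alpha$, the nonzero elements $y\wedge\hat c$ with $y\in\{1\}\cup\bigcup_{\gamma<\alpha}C_\gamma$ and $c\in\bigcup_nB^n_\alpha$ are dense in $C_\alpha$. By the induction hypothesis and $C_\gamma\lessdot C_\alpha$, each such $y$ is the join in $C_\alpha$ of elements $\hat d$ with $d\in\bigcup_nB^n_\alpha$. One of these meets $\hat c$, and then $0\neq\widehat{d\wedge c}\leq y\wedge\hat c$.
\qedref{climit}

\section{The main theorem}

To combine Claim \ref{climit} with Claim \ref{cunion}, we need a suitable choice of $\alpha^*$ at each limit of countable cofinality. Let $\circledast_\lambda$ be the following statement.

\begin{quote}
There is $f:\lambda\rightarrow\omega_1$ such that every $\varepsilon<\lambda$ of cofinality $\omega_1$ is the limit of an increasing continuous sequence $\langle\varepsilon_\delta:\delta<\omega_1\rangle$ for which $\{\delta:f(\varepsilon_\delta)\geq\delta\}$ is stationary.
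\end{quote}

\begin{claim}
\label{cprep}
The preparation. \newline
Assume the continuum hypothesis, and let $\mathbb{P}$ be the set of countable partial functions from $\lambda$ to $\omega_1$, ordered by extension. \newline
\then\ $\mathbb{P}$ preserves cofinalities, adds no countable sequences of ordinals, and forces $\circledast_\lambda$.
\end{claim}

\pf
The forcing is $\sigma$-closed and $\aleph_2$-cc. Let $f$ be the generic function. Given $\varepsilon<\lambda$ of cofinality $\omega_1$, fix an increasing continuous sequence $\langle\varepsilon_\delta:\delta<\omega_1\rangle\in V$ with limit $\varepsilon$. Let $q_0\in\mathbb{P}$, and let $\dot E$ be a name for a club of $\omega_1$. Choose $q_0\subseteq q_1\subseteq\cdots$ and $\delta_0<\delta_1<\cdots$ so that $\{\delta:\varepsilon_\delta\in{\rm dom}(q_n)\}\subseteq\delta_n$ and $q_{n+1}\Vdash\delta_n\in\dot E$. Put $\delta=\sup_n\delta_n$. Then $\bigcup_nq_n\cup\{(\varepsilon_\delta,\delta)\}$ is a condition, and it forces $\delta\in\dot E$ and $f(\varepsilon_\delta)=\delta$.
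\qedref{cprep}

\begin{theorem}
\label{ttwo}
Two simple P-points. \newline
Assume $\aleph_1<\lambda=\cf(\lambda)\leq\mu=\mu^{\aleph_0}$ and $\circledast_\lambda$. \newline
\then\ some ccc forcing notion forces that $\mathfrak{c}=\mu$, and that there are a simple $P_{\aleph_1}$-point and a simple $P_\lambda$-point.
\end{theorem}

\pf
Let $f$ witness $\circledast_\lambda$. We construct a $\sqsubseteq$-increasing sequence $\langle\mathbf{B}^\beta:\beta\leq\lambda\rangle$ of good columns, and $B^{\beta+1}_0$-names $b_\beta$ for the members of a $\subseteq^*$-decreasing sequence of infinite sets. Start with $\mathbf{B}^0=\mathbf{A}$.

Given $\mathbf{B}^\beta$, the family $\{b_\gamma:\gamma<\beta\}$ has a $B^\beta_0$-name, and its finite intersections are infinite. Apply Claim \ref{csucc} to this family to obtain $\mathbf{B}^{\beta+1}$ and $b_\beta$.

If $\varepsilon<\lambda$ is a limit ordinal of countable cofinality, apply Claim \ref{climit} to a cofinal $\omega$-sequence of the earlier columns, with $\alpha^*=f(\varepsilon)$. The resulting column $\mathbf{B}^\varepsilon$ extends all the earlier ones, and $\bigcup_{\beta<\varepsilon}B^\beta_\alpha$ is dense in $B^\varepsilon_\alpha$ for every $\alpha\leq f(\varepsilon)$.

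If $\varepsilon\leq\lambda$ has uncountable cofinality, take unions as in Claim \ref{cunion}. When $\cf(\varepsilon)=\omega_1$ we have $\varepsilon<\lambda$. Hypothesis $(b)$ of that claim then holds for the sequence given by $\circledast_\lambda$, with $S$ the set of limit ordinals $\delta$ such that $f(\varepsilon_\delta)\geq\delta$.

Force with $B^\lambda$. This algebra is ccc, has size at most $\mu$, and adds $\mu$ Cohen reals. So it forces $\mathfrak{c}=\mu$. Since $\mathbf{B}^\lambda$ is good, the tower $\langle a_\alpha:\alpha<\omega_1\rangle$ generates a simple $P_{\aleph_1}$-point. Every subset of $\omega$ in the extension belongs to $V^{B^\beta}$ for some $\beta<\lambda$, and then it is decided by $b_\beta$. So the tower $\langle b_\beta:\beta<\lambda\rangle$ generates a simple $P_\lambda$-point.
\qedref{ttwo}

\begin{theorem}
\label{mt}
The main theorem. \newline
Assume the continuum hypothesis, and let $\aleph_1<\lambda=\cf(\lambda)\leq\mu=\mu^{\aleph_0}$. \newline
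\then\ the following hold in some forcing extension that preserves cardinals and cofinalities.
\begin{enumerate}
\item[$(a)$] There are a simple $P_{\aleph_1}$-point and a simple $P_\lambda$-point.
\item[$(b)$] $\mathfrak{r}=\mathfrak{u}=\aleph_1$, $\mathfrak{s}=\mathfrak{d}=\lambda$ and $\mathfrak{c}=\mu$.
\item[$(c)$] For every infinite cardinal $\theta$ and $2\leq n<\omega$, the relation $\pol{\theta}{n}$ holds iff $\cf(\theta)>\aleph_0$.
\end{enumerate}
\end{theorem}

\pf
Force as in Claim \ref{cprep}, which preserves $\mu^{\aleph_0}=\mu$, and then as in Theorem \ref{ttwo}. This gives $(a)$ and $\mathfrak{c}=\mu$. The rest of $(b)$ is Claim \ref{cvalues}. An uncountable cofinality differs from at least one of $\aleph_1$ and $\lambda$, so $(c)$ follows from Claim \ref{cpositive}.
\qedref{mt}

\begin{corollary}
\label{canswer}
The answer to both problems. \newline
Assume GCH. Each of the following holds in a cofinality preserving extension in which $\pol{\theta}{2}$ for all $\theta$ of uncountable cofinality.
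\begin{enumerate}
\item[$(a)$] $\mathfrak{c}=\mu$, for any given $\mu\geq\aleph_2$ of uncountable cofinality.
\item[$(b)$] $\mathfrak{u}=\aleph_1$ and $\mathfrak{s}=\mathfrak{c}=\lambda$, for any given regular $\lambda\geq\aleph_2$.
\end{enumerate}
\end{corollary}

\pf
Apply Theorem \ref{mt}, with $\lambda=\aleph_2$ for $(a)$ and with $\mu=\lambda$ for $(b)$.
\qedref{canswer}

For instance, $\lambda=\mu=\aleph_3$ gives the relation on the whole interval $[\aleph_1,\mathfrak{c}]$, with $\mathfrak{s}=\mathfrak{c}=\aleph_3$. With $\mu=\aleph_{\omega+1}$, the only cardinal in $[\aleph_1,\mathfrak{c}]$ at which the relation fails is $\aleph_\omega$.

\begin{remark}
\label{rsharp}
None of the ranges in Corollary \ref{canswer} can be enlarged. Cardinals $\theta$ of countable cofinality are excluded by Claim \ref{cpositive}$(b)$. The continuum has uncountable cofinality, and the relation fails at $\aleph_1$ when $\mathfrak{c}=\aleph_1$. Finally, Mildenberger \cite{Mi} proved that $\mathfrak{s}\leq\cf(\mathfrak{d})$, so $\mathfrak{s}=\mathfrak{c}$ implies that $\mathfrak{c}$ is regular.
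\end{remark}

The reaping number is $\aleph_1$ in all our models. The proof of Claim \ref{cunion} needs $\aleph_1$ many values of $f$ to be cofinal in the rows, so it does not apply to longer columns. We have not been able to settle the following.

\begin{question}
\label{qopen}
A larger reaping number.
\begin{enumerate}
\item[$(a)$] Is $\aleph_1<\mathfrak{r}<\mathfrak{s}$ consistent?
\item[$(b)$] Given regular cardinals $\aleph_1<\kappa<\lambda$, can a simple $P_\kappa$-point and a simple $P_\lambda$-point coexist?
\end{enumerate}
\end{question}

\end{document}
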